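\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumption*}{Standing Assumption}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tr}{\mathsf{T}}

\numberwithin{equation}{section}

\title[Finitely presented arboreal algebras embed into $L_{2,R}$]{Finitely presented arboreal algebras, and group algebras of cubulated hyperbolic groups, embed into $L_{2,R}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

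\begin{document}

\begin{abstract}
Let $R$ be a commutative unital ring. We prove that a finitely presented $R$-algebra embeds into the Leavitt algebra $L_{2,R}$ if and only if it can be faithfully represented on a forest of bounded degree by matrices having finite propagation and finitely many distinct entries. We deduce that the group algebra of a virtually compact special group embeds into $L_{2,R}$ if and only if the group does not contain $\Z^2$. In particular, the group algebra of every cubulated hyperbolic group embeds into $L_{2,R}$. It even embeds into a matrix ring over the free algebra $R\langle x,y\rangle$.
\end{abstract}

\maketitle

\section{Introduction}

The algebra $L_{2,K}$ over a field $K$ was constructed by Leavitt \cite{Leavitt} as the universal algebra whose free modules of ranks one and two are isomorphic. The same relations later defined the Cuntz algebra $\cO_2$ \cite{Cuntz}. The parallel between the two has guided the theory of Leavitt path algebras since their introduction in \cite{AA,AMP} and their extension to commutative coefficient rings in \cite{Tomforde}.

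The special position of $\cO_2$ comes from Kirchberg's embedding theorem \cite{KP}: its $C^*$-subalgebras are, up to isomorphism, the separable exact $C^*$-algebras. Brownlowe and S{\o}rensen began the search for an algebraic counterpart. They embedded the Leavitt path algebra of every countable graph into $L_{2,R}$, and asked whether some algebra of countable dimension over a field fails to embed \cite{BS1}. Their embeddings were given a groupoid interpretation in \cite{NO}. On the negative side, they ruled out unital $*$-embeddings of $L_{2,\Z}\otimes L_{2,\Z}$ into $L_{2,\Z}$ \cite{BS2}, and Bilich, Hazrat and Nam answered their question by showing that the Weyl algebra does not embed \cite{BHN}. These results leave open what should take the place of exactness.

In this paper we answer this for finitely presented algebras. Call an algebra \emph{arboreal} if it has a faithful representation by matrices indexed by the vertices of a forest of bounded degree, where each matrix has finitely many distinct entries and vanishes outside a bounded distance from the diagonal. The matrices need not be periodic, self-similar or computable. We prove the following over every nonzero commutative unital ring $R$.
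\begin{enumerate}
\item A finitely presented algebra embeds into $L_{2,R}$ if and only if it is arboreal (Theorem~\ref{thm:main}).
\item A finitely presented algebra embeds into some $M_n(R\langle x,y\rangle)$ if and only if it is arboreal on a forest with finite components (Theorem~\ref{thm:free}).
\item If $G$ is a virtually compact special group, then $R[G]$ embeds into $L_{2,R}$ if and only if it embeds into some $M_n(R\langle x,y\rangle)$, if and only if $G$ does not contain $\Z^2$. When $2$ is invertible in $R$, the embedding into $L_{2,R}$ can be chosen to be a $*$-homomorphism (Theorem~\ref{thm:groups}).
\end{enumerate}
Finite presentation cannot be dropped from (1). For other algebras we obtain only the indirect criterion of Corollary~\ref{cor:universal}.

Statement (1) resembles the Muller--Schupp theorem \cite{MS}, in the form that a finitely generated group is virtually free exactly when its Cayley graph has finite tree-width \cite{KL}. One might therefore expect $R[G]$ to embed only for virtually free $G$. Statement (3) shows that this is far from true. By Agol's theorem \cite{Agol} it applies to all cubulated hyperbolic groups. These include the fundamental groups of closed hyperbolic surfaces and $3$-manifolds, and groups of arbitrarily large cohomological dimension. To our knowledge these embeddings are new even for surface groups.

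To prove (1) we write the algebra of all such matrices on a forest as a direct limit of algebras of a kind introduced by Bergman \cite{BergmanCoproducts}. The idea is close to Ara and Exel's approximation of tame separated graph algebras \cite{AE}. We then place each of Bergman's algebras inside a Leavitt path algebra and apply \cite{BS1}. Representations of algebras by band matrices were studied by Hannah and O'Meara \cite{HO}. For (3) we use the action of a right-angled Coxeter group on a convex set of chambers, which goes back to Scott \cite{Scott} and Haglund \cite{Haglund}. Salo has constructed related actions of right-angled Artin groups along lines \cite{Salo}. Those are faithful on the group, whereas we need faithfulness on the group algebra.

\section{Background}

\begin{assumption*}
The ring $R$ is nonzero, commutative and unital. Algebras are unital $R$-algebras, homomorphisms are unital, and involutions are $R$-linear.
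\end{assumption*}

Let $E=(E^0,E^1,r,s)$ be a finite directed graph. The Leavitt path algebra $L_R(E)$ is generated by orthogonal idempotents $v\in E^0$ with sum $1$ and elements $e,e^*$ for $e\in E^1$, subject to
\[
e=s(e)e\,r(e),\quad e^*=r(e)e^*s(e),\quad e^*f=\delta_{e,f}\,r(e),\quad v=\sum_{s(e)=v}ee^*,
\]
where the last relation is imposed when $v$ is not a sink. It has an involution fixing the vertices and exchanging $e$ and $e^*$. The graph with one vertex and two loops $a,b$ gives $L_{2,R}$. We use two known results.

\begin{theorem}[{\cite[Theorem~6.5]{Tomforde}; see also \cite[Theorem~3.1]{BS1}}]\label{thm:unique}
Suppose that every cycle of $E$ has an exit. A ring homomorphism $\phi$ defined on $L_R(E)$ is injective if $\phi(rv)\neq0$ for all $v\in E^0$ and $0\ne r\in R$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~4.1]{BS1}}]\label{thm:BS}
For every finite graph $E$ there is a unital $*$-embedding of $L_R(E)$ into $L_{2,R}$.
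\end{theorem}

The elements $a,b$ generate a free subalgebra of $L_{2,R}$ \cite[Proposition~4.9]{Tomforde}. If $t_i=a^{i-1}b$ for $i<n$ and $t_n=a^{n-1}$, then $(c_{ij})\mapsto\sum t_ic_{ij}t_j^*$ is a $*$-isomorphism
\begin{equation}\label{eq:matrix}
M_n(L_{2,R})\cong L_{2,R}.
\end{equation}

By a \emph{forest} we mean a nonempty simple undirected graph without cycles whose vertex degrees are bounded.

\begin{definition}\label{def:arboreal}
Let $T$ be a forest with vertex set $X$. An $X\times X$ matrix has \emph{propagation at most $k$} if its $(\eta,\xi)$-entry is zero unless $\xi$ and $\eta$ are joined by a path of length at most $k$. We write $\cU_R(T)$ for the set of matrices over $R$ that have finite propagation and finitely many distinct entries. Since degrees are bounded, $\cU_R(T)$ is an algebra, and transposition is an involution on it. An algebra is \emph{arboreal} if it embeds into $\cU_R(T)$ for some forest $T$.
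\end{definition}

It is enough to check the two conditions on a set of generators. When $R$ is finite the condition on the entries is vacuous.

\begin{example}\label{ex:L2}
The algebra $L_{2,R}$ is arboreal. Let $X$ be the set of infinite words in $a,b$ that are not eventually periodic, and join $\xi$ to $a\xi$ and to $b\xi$. This gives a forest, because the shift would permute the vertices of any cycle. Let $a,b$ act by prefixing a letter, and let $a^*,b^*$ act by the transposed matrices. The resulting representation is faithful by Theorem~\ref{thm:unique}.
\end{example}

\begin{example}\label{ex:free}
For each word $w=w_1\cdots w_k$ in $x,y$ take a path $T_w$ with vertices $0,\dots,k$. Let a letter $z$ act by the matrix whose $(j-1,j)$-entry is $1$ when $w_j=z$, with all other entries zero. The $(0,k)$-entry of $f\in R\langle x,y\rangle$ is then the coefficient of $w$ in $f$. So $R\langle x,y\rangle$ embeds into $\cU_R(\bigsqcup_wT_w)$. Replacing each vertex by $n$ consecutive vertices, we see that $M_n(R\langle x,y\rangle)$ is also arboreal on a disjoint union of finite paths.
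\end{example}

The following algebras are instances of the constructions in \cite{BergmanCoproducts}.

\begin{definition}\label{def:Bergman}
Let $\Pi\ne\varnothing$ and $\cM$ be finite sets, and for each $\mu\in\cM$ let $P_\mu,Q_\mu$ be nonempty subsets of $\Pi$. The associated \emph{Bergman algebra} is generated by orthogonal idempotents $p\in\Pi$ with sum $1$ and elements $u_\mu,v_\mu$ for $\mu\in\cM$, subject to
\[
u_\mu=q_\mu u_\mu p_\mu,\qquad v_\mu=p_\mu v_\mu q_\mu,\qquad v_\mu u_\mu=p_\mu,\qquad u_\mu v_\mu=q_\mu,
\]
where $p_\mu=\sum_{p\in P_\mu}p$ and $q_\mu=\sum_{q\in Q_\mu}q$. It has an involution with $p^*=p$ and $u_\mu^*=v_\mu$.
\end{definition}

When $|\Pi|=1$ and $|\cM|=k$ this is the group algebra $R[F_k]$ of a free group. Group algebras always carry the involution $g^*=g^{-1}$.

\section{A direct limit theorem for matrices on a forest}\label{sec:limit}

Fix a forest $T$ with vertex set $X$, and a partition $X=X_0\sqcup X_1$ such that every edge joins $X_0$ to $X_1$. A \emph{matching} is a set of edges no two of which share a vertex.

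\begin{definition}\label{def:tiling}
A \emph{tiling} $\tau=(\Pi,\cM)$ consists of a finite partition $\Pi$ of $X$ and a finite partition $\cM$ of the edge set, both into nonempty classes, such that
\begin{enumerate}[(i)]
\item each $p\in\Pi$ lies in $X_0$ or in $X_1$; and
\item each $\mu\in\cM$ is a matching whose set of endpoints is a union of classes of $\Pi$.
\end{enumerate}
Let $P_\mu$ and $Q_\mu$ be the sets of classes that make up the endpoints of $\mu$ in $X_0$ and in $X_1$, respectively. We write $\Lambda_\tau$ for the corresponding Bergman algebra.
\end{definition}

There is a $*$-homomorphism $\rho_\tau\colon\Lambda_\tau\to\cU_R(T)$. It sends $p$ to the diagonal indicator matrix of $p$, and $u_\mu$ to the matrix that moves each $X_0$-endpoint of $\mu$ across its edge and kills the other basis vectors.

\begin{theorem}\label{thm:limit}
Let $A$ be a finitely presented algebra. Every homomorphism $\pi\colon A\to\cU_R(T)$ has the form $\rho_\tau\circ\phi$ for some tiling $\tau$ and some homomorphism $\phi\colon A\to\Lambda_\tau$. If $A$ has an involution and $\pi$ is a $*$-homomorphism, then $\phi$ can be chosen to be a $*$-homomorphism.
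\end{theorem}

To prove this we arrange the $\Lambda_\tau$ in a directed system. Since $T$ is a forest of bounded degree, its edge set is a disjoint union of finitely many matchings $\kappa_1,\dots,\kappa_d$, which we fix and call \emph{colours}. Given finite partitions of the vertices and the edges, first refine the edge partition by the colours. Then refine the vertex partition by $X_0,X_1$ and by the endpoint sets of the new edge classes. The result is a tiling, so the tilings are directed by refinement.

If $\tau'$ refines $\tau$, we define a $*$-homomorphism $\Lambda_\tau\to\Lambda_{\tau'}$ by
\[
p\mapsto\sum_{p'\subseteq p}p',\qquad u_\mu\mapsto\sum_{\mu'\subseteq\mu}u_{\mu'},\qquad v_\mu\mapsto\sum_{\mu'\subseteq\mu}v_{\mu'}.
\]
The relations are preserved because distinct classes $\mu'$ inside the matching $\mu$ have disjoint sets of endpoints. These maps are compatible with each other and with the $\rho_\tau$. Let $\Lambda_\infty$ be the direct limit.

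\begin{proposition}\label{prop:limit}
The induced map $\rho\colon\Lambda_\infty\to\cU_R(T)$ is an isomorphism.
\end{proposition}

\begin{proof}
Every subset $Y\subseteq X$ is a union of classes in all sufficiently fine tilings, and so defines an idempotent $[Y]\in\Lambda_\infty$. Since classes are nonempty, $\rho$ identifies the span of these idempotents with the algebra $D$ of functions $X\to R$ of finite range. Similarly, each colour defines an element
\[
s_i=\sum_{\mu\subseteq\kappa_i}(u_\mu+v_\mu)\in\Lambda_\infty.
\]
If $\mu\subseteq\kappa_i$, then $u_\mu=q_\mu s_i$ and $v_\mu=p_\mu s_i$. Hence $D$ and the $s_i$ generate $\Lambda_\infty$.

Let $\sigma_i$ be the partial involution of $X$ that exchanges the two ends of each edge of colour $i$. We claim that
\begin{equation}\label{eq:cov}
s_i^2=[\sigma_iX]\qquad\text{and}\qquad s_i[Y]=[\sigma_iY]s_i\quad\text{for all }Y\subseteq X.
\end{equation}
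The first identity follows from Definition~\ref{def:Bergman}. For the second, choose a tiling in which $\kappa_i$, $Y$ and $\sigma_iY$ are unions of classes, and so fine that for each $\mu\subseteq\kappa_i$ the $X_0$-endpoints of $\mu$ lie all inside or all outside $Y$, and likewise the $X_1$-endpoints. If the $X_0$-endpoints lie in $Y$, then $u_\mu[Y]=u_\mu=[\sigma_iY]u_\mu$. Otherwise both products are zero. The same holds for $v_\mu$, using the $X_1$-endpoints, and summing over $\mu$ proves the claim.

Call a word $w=i_1\cdots i_k$ in the colours \emph{reduced} if consecutive letters differ. Put $s_w=s_{i_1}\cdots s_{i_k}$ and $\sigma_w=\sigma_{i_1}\cdots\sigma_{i_k}$. By \eqref{eq:cov} we have $s_w=[\sigma_wX]s_w$, and every element of $\Lambda_\infty$ is a finite sum
\[
\lambda=\sum_{w\text{ reduced}}f_ws_w,\qquad f_w\in D\text{ supported on }\sigma_wX.
\]
Two vertices $\xi,\eta$ in the same component of a forest are joined by exactly one path without backtracking. Thus $\eta=\sigma_w\xi$ for exactly one reduced word $w$, and the $(\eta,\xi)$-entry of $\rho(\lambda)$ is $f_w(\eta)$. So $\rho(\lambda)=0$ forces every $f_w$ to vanish, and $\rho$ is injective.

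Given $m\in\cU_R(T)$, put $f_w(\eta)=m_{\eta,\sigma_w^{-1}\eta}$ for $\eta\in\sigma_wX$, and $f_w(\eta)=0$ otherwise. These functions have finite range, only finitely many are nonzero, and $\rho(\sum f_ws_w)=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Choose a finite presentation of $A$ with generators $a_j$. By Proposition~\ref{prop:limit} the elements $\pi(a_j)$ lift to some $\Lambda_\tau$. The finitely many relations hold in the limit, and hence after a refinement of $\tau$. This defines $\phi$. If $\pi$ is a $*$-homomorphism, then the finitely many equations $\phi(a_j^*)=\phi(a_j)^*$ hold in the limit, and hence after one more refinement.
\end{proof}

\section{Embedding arboreal algebras into $L_{2,R}$}\label{sec:main}

We can now state our characterisation.

\begin{theorem}\label{thm:main}
A finitely presented $R$-algebra embeds into $L_{2,R}$ if and only if it is arboreal.
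\end{theorem}

After Section~\ref{sec:limit}, what remains is to embed a Bergman algebra $\Lambda$ into a Leavitt path algebra. We need a normal form. It is of a well-known type (compare \cite{AG,Preusser}), and we include the short proof.

The \emph{letters} of $\Lambda$ are the symbols $u^\mu_{qp}$ and $v^\mu_{pq}$ with $p\in P_\mu$ and $q\in Q_\mu$. They stand for $qu_\mu p$ and $pv_\mu q$. A \emph{word} is an element of $\Pi$, or a nonempty string of letters in which the second index of each letter is the first index of the next. For each $\mu$ choose $p_0\in P_\mu$ and $q_0\in Q_\mu$. Suppressing $\mu$, we see that $\Lambda$ is the quotient of the path algebra spanned by the words by the relations
\begin{equation}\label{eq:rules}
\begin{aligned}
v_{pq_0}u_{q_0p'}&=\delta_{p,p'}\,p-\sum_{q\ne q_0}v_{pq}u_{qp'},\\
u_{qp_0}v_{p_0q'}&=\delta_{q,q'}\,q-\sum_{p\ne p_0}u_{qp}v_{pq'}.
\end{aligned}
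\end{equation}
Call the left-hand sides \emph{forbidden}, and call a word \emph{normal} if it has no forbidden subword.

\begin{lemma}\label{lem:basis}
The normal words form an $R$-basis of $\Lambda$.
\end{lemma}

\begin{proof}
Order the letters so that those of the forms $v_{pq_0}$ and $u_{qp_0}$ are larger than all the others. Order words first by length and then lexicographically. Each rule in \eqref{eq:rules} replaces a word by a combination of smaller words. The only overlaps of forbidden words are $v_{pq_0}u_{q_0p_0}v_{p_0q}$ and $u_{qp_0}v_{p_0q_0}u_{q_0p}$. Whichever rule is applied first, the former reduces to
\[
(\delta_{p,p_0}+\delta_{q,q_0}-1)\,v_{pq}+\sum_{q'\ne q_0,\ p'\ne p_0}v_{pq'}u_{q'p'}v_{p'q}.
\]
The latter is symmetric. The result follows from the Diamond Lemma \cite{BergmanDiamond}, applied in the path algebra.
\end{proof}

\begin{proposition}\label{prop:Bergman}
Every Bergman algebra embeds into $L_R(E)$ for some finite graph $E$. For $R[F_k]$ the embedding can be chosen to be a $*$-homomorphism.
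\end{proposition}

\begin{proof}
The vertices of $E$ are the letters and the elements of $\Pi$. There is an edge $e(z,y)$ from a letter $z$ to a letter $y$ when $zy$ is a normal word, and an edge $e(z,p)$ from $z$ to its second index $p$. The sinks are the elements of $\Pi$. Paths ending at a sink correspond to normal words: $z_1\cdots z_k$ corresponds to $z_1\to\dots\to z_k\to p$, and $p$ to the trivial path at $p$. By Lemma~\ref{lem:basis} we may identify $\Lambda$ with the free module on these paths.

The algebra $L_R(E)$ acts on this module. A vertex projects onto the paths that start at it, an edge $e$ acts by prefixing $e$ where possible, and $e^*$ acts by the transposed matrix. Every letter emits an edge to a sink. So every cycle has an exit and every vertex begins one of our paths, and the action is faithful by Theorem~\ref{thm:unique}. It now suffices to show that left multiplication by each generator of $\Lambda$ is the action of an element of $L_R(E)$.

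Left multiplication by $p\in\Pi$ is the action of the sum of the vertex $p$ and the letters with first index $p$. Now let $z$ be a letter. If $zy$ is forbidden, then \eqref{eq:rules} writes it as $c_{zy}\,p-\sum z'y'$, where $c_{zy}\in\{0,1\}$ and $p$ is the second index of $y$. Each $z'y'$ is normal, and $y'$ differs from $y$ only in its first index. Hence $y'$ and $y$ have the same successors in $E$, so multiplying a normal word by $z$ requires at most one reduction. It follows that left multiplication by $z$ is the action of
\[
\sum_{y}e(z,y)+\sum_{zy\text{ forbidden}}\ \sum_{x}\Bigl(c_{zy}\,e(y,x)^*-\sum e(z',y')\,e(y',x)\,e(y,x)^*\Bigr).
\]
Here $y$ in the first sum runs over the successors of $z$, and $x$ runs over the successors of $y$.

For $R[F_k]$ the normal words are the reduced words, so each group element acts by a permutation matrix. Its inverse therefore acts by the transpose, which is the action of the adjoint in $L_R(E)$.
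\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every subalgebra of $L_{2,R}$ is arboreal by Example~\ref{ex:L2}. Conversely, let $A$ be finitely presented and let $\pi\colon A\to\cU_R(T)$ be injective. By Theorem~\ref{thm:limit} we have $\pi=\rho_\tau\circ\phi$, and $\phi$ is injective because $\pi$ is. Proposition~\ref{prop:Bergman} and Theorem~\ref{thm:BS} now give
\[
A\hookrightarrow\Lambda_\tau\hookrightarrow L_R(E)\hookrightarrow L_{2,R}.\qedhere
\]
\end{proof}

Since $L_{2,R}$ is itself finitely presented and arboreal, we obtain the following.

\begin{corollary}\label{cor:universal}
An arbitrary $R$-algebra embeds into $L_{2,R}$ if and only if it embeds into a finitely presented arboreal algebra.
\end{corollary}

\section{Embedding into matrices over the free algebra}\label{sec:free}

When the components of the forest are finite, a much smaller target suffices.

\begin{theorem}\label{thm:free}
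For a finitely presented algebra $A$ the following are equivalent.
\begin{enumerate}[(i)]
\item $A$ embeds into $M_n(R\langle x,y\rangle)$ for some $n$.
\item $A$ embeds into $\cU_R(T)$ for a disjoint union $T$ of finite paths.
\item $A$ embeds into $\cU_R(T)$ for a forest $T$ with finite components.
\end{enumerate}
If $2$ is invertible in $R$, $A$ has an involution, and the embedding in \textup{(iii)} is a $*$-homomorphism, then $A$ has $*$-embeddings into some $M_n(R[F_k])$ and into $L_{2,R}$.
\end{theorem}

The proof uses one invertible matrix that specialises to permutations of every size. We write $[m]=\{1,\dots,m\}$. A \emph{signed permutation matrix} is a permutation matrix with some of its entries $1$ replaced by $-1$.

\begin{lemma}\label{lem:generic}
Let $m\ge2$. There are a finitely generated free algebra $B$ and a matrix $U\in GL_m(B)$ with the following property. For every $N\geq1$ and every permutation $\gamma$ of $[m]\times[N]$, some homomorphism $B\to M_N(R)$ takes $U$ to a signed permutation matrix with underlying permutation $\gamma$.

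If $2$ is invertible in $R$, the same holds with $B=R[F_k]$ for some $k$ and with $U$ unitary.
\end{lemma}

\begin{proof}
Call $\{i\}\times[N]$ the $i$th row. For $i\neq j$, an \emph{$(i,j)$-exchange} is a product of disjoint transpositions, possibly none, each joining row $i$ to row $j$.

We first bound the number of exchanges needed to write $\gamma$. Every permutation is a product of two involutions. An involution is the product over $i\le j$ of the involutions $\gamma_{ij}$ formed by its transpositions joining row $i$ to row $j$. For $i<j$ these are exchanges. To deal with $\gamma_{ii}$, choose $j\ne i$ and one point $(i,t)$ from each of its transpositions, and let $\beta$ swap each chosen point $(i,t)$ with $(j,t)$. Then $\beta$ and $\beta\gamma_{ii}\beta$ are exchanges, so $\gamma_{ii}$ is a product of three exchanges. Thus $\gamma$ is a product of at most $\ell=m(m-1)+6m$ exchanges.

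List all pairs $i<j$, and repeat the list $\ell$ times. Inserting trivial exchanges, we can write every $\gamma$ as a product of exchanges following this fixed list. It therefore suffices to find a $2\times2$ matrix that specialises to every $(i,j)$-exchange. We then take $U$ to be the product of copies of it, in separate variables, placed in the positions given by the list.

An $(i,j)$-exchange is described by the $N\times N$ matrix $w$ whose $(t,t')$-entry is $1$ if $(i,t)$ is swapped with $(j,t')$, and $0$ otherwise. We have $ww^\tr w=w$. Hence, under $z\mapsto w$ and $z'\mapsto-w^\tr$,
\[
\begin{pmatrix}1&z\\0&1\end{pmatrix}\begin{pmatrix}1&0\\z'&1\end{pmatrix}\begin{pmatrix}1&z\\0&1\end{pmatrix}\longmapsto\begin{pmatrix}1-ww^\tr&w\\-w^\tr&1-w^\tr w\end{pmatrix},
\]
which is the exchange up to signs.

If $2$ is invertible, use instead the matrix
\[
\begin{pmatrix}1&0\\0&h^{-1}\end{pmatrix}\cdot\frac12\begin{pmatrix}1+g&1-g\\1-g&1+g\end{pmatrix}\cdot\begin{pmatrix}1&0\\0&h\end{pmatrix},
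\]
where $g,h$ are free group generators. Each of the three factors is unitary. Send $g$ to $1-2ww^\tr$, and $h$ to a permutation matrix satisfying $ww^\tr h=w$. The result is the permutation matrix of the exchange.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Example~\ref{ex:free} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear.

Assume (iii). By Theorem~\ref{thm:limit} there are a tiling $\tau=(\Pi,\cM)$ and a homomorphism $\phi\colon A\to\Lambda_\tau$ with $\rho_\tau\circ\phi$ injective. We shall construct a finitely generated free algebra $B$ and a homomorphism $\psi\colon\Lambda_\tau\to M_n(B)$ with $\ker\psi\subseteq\ker\rho_\tau$. Then $\psi\circ\phi$ is injective. This gives (i), since the elements $x^iy$ generate a free subalgebra of $R\langle x,y\rangle$.

Choose a finite union $Y_0$ of components of $T$ that meets every class $p\in\Pi$. Choose disjoint sets $J_p$ with $|J_p|=2|Y_0\cap p|$, and put $J=\bigsqcup_pJ_p$ and $n=|J|$. For $\mu\in\cM$ put
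\[
J_\mu^0=\bigsqcup_{p\in P_\mu}J_p,\qquad J_\mu^1=\bigsqcup_{q\in Q_\mu}J_q.
\]
The matching $\mu$ pairs off its endpoints in $Y_0\cap X_0$ with those in $Y_0\cap X_1$. So $J_\mu^0$ and $J_\mu^1$ have the same size $m_\mu\ge2$, and we number each of them by $[m_\mu]$.

Let $U_\mu$ be the matrix of Lemma~\ref{lem:generic} of size $m_\mu$. Use separate variables for each $\mu$, and let $B$ be the free algebra on all these variables. Define $\psi(p)$ to be the diagonal indicator matrix of $J_p$. Define $\psi(u_\mu)$ to be $U_\mu$ placed in the block $J^1_\mu\times J^0_\mu$, and $\psi(v_\mu)$ to be $U_\mu^{-1}$ placed in the opposite block. The relations of $\Lambda_\tau$ are satisfied.

Let $Y$ be any component of $T$. For large $N$ we can regard $Y$ as a subset of $J\times[N]$ in such a way that $Y\cap p\subseteq J_p\times[N]$ for all $p$. Each $\mu$ defines a bijection from $Y\cap(J_\mu^0\times[N])$ onto $Y\cap(J^1_\mu\times[N])$. Extend it to a bijection $J_\mu^0\times[N]\to J^1_\mu\times[N]$. By Lemma~\ref{lem:generic}, some homomorphism $B\to M_N(R)$ takes every $U_\mu$ to the corresponding bijection, up to signs.

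Composing $\psi$ with this homomorphism gives a $\Lambda_\tau$-module with basis $J\times[N]$, in which $Y$ spans a submodule. On this submodule the generators act as they do under $\rho_\tau$, except that each edge of $Y$ carries a sign, the same in both directions. Since $Y$ is a tree, these signs can be removed by changing the signs of basis vectors. Hence $\psi(\lambda)=0$ implies that $\rho_\tau(\lambda)$ vanishes on $Y$. As $Y$ was arbitrary, $\ker\psi\subseteq\ker\rho_\tau$.

For the last assertion, take $\phi$ to be a $*$-homomorphism and use the unitary matrices of Lemma~\ref{lem:generic}. Then $\psi\colon\Lambda_\tau\to M_n(R[F_k])$ is a $*$-homomorphism, and the same argument shows that $\psi\circ\phi$ is injective. Finally, $M_n(R[F_k])$ has a $*$-embedding into $L_{2,R}$ by Proposition~\ref{prop:Bergman}, Theorem~\ref{thm:BS} and \eqref{eq:matrix}.
\end{proof}

\section{Embedding $R[G]$ into $L_{2,R}$}\label{sec:groups}

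A group is \emph{virtually compact special} if it has a finite-index subgroup that is the fundamental group of a compact nonpositively curved special cube complex, in the sense of Haglund and Wise \cite{HW}.

\begin{theorem}\label{thm:groups}
For a virtually compact special group $G$ the following are equivalent.
\begin{enumerate}[(i)]
\item $R[G]$ embeds into $L_{2,R}$.
\item $R[G]$ embeds into $M_n(R\langle x,y\rangle)$ for some $n$.
\item $G$ has no subgroup isomorphic to $\Z^2$.
\end{enumerate}
If these conditions hold and $2$ is invertible in $R$, then $R[G]$ has $*$-embeddings into some $M_n(R[F_k])$ and into $L_{2,R}$.
\end{theorem}

The necessity of (iii) comes from the next lemma. Its method, reading transcendence degree from global dimension over a rational function field, is due to Resco \cite{Resco}.

\begin{lemma}\label{lem:commute}
If $x_1,x_2\in L_{2,R}$ commute, then $f(x_1,x_2)=0$ for some nonzero $f\in R[t_1,t_2]$.
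\end{lemma}

\begin{proof}
Suppose first that $R=K$ is a field. Put $L=L_{2,K}$, $P=L[t_1,t_2]$ and $d_i=x_i-t_i$. Consider the complex of right $P$-modules
\[
0\longrightarrow P\xrightarrow{\ \alpha\ }P^2\xrightarrow{\ \beta\ }P,\qquad \alpha(c)=(d_2c,-d_1c),\quad\beta(c_1,c_2)=d_1c_1+d_2c_2.
\]
Left multiplication by each $d_i$ is injective. Also $P=d_1P\oplus L[t_2]$, and left multiplication by $d_2$ preserves both summands. So if $\beta(c_1,c_2)=0$, then $c_2=-d_1c$ for some $c$, and then $c_1=d_2c$. The complex is therefore exact.

Invert the nonzero elements of $K[t_1,t_2]$. We obtain an exact complex over $L_{2,K(t_1,t_2)}$, which is hereditary \cite[Theorem~3.5]{AMP}. The image of $\beta$ is then projective, so $\alpha$ has a left inverse. Clearing denominators gives
\[
b_1d_1+b_2d_2=f\qquad\text{with }b_1,b_2\in P\text{ and }0\ne f\in K[t_1,t_2].
\]
The map $P\to L$ given by $\sum c_{ij}t_1^it_2^j\mapsto\sum c_{ij}x_1^ix_2^j$ kills $Pd_1+Pd_2$. Hence $f(x_1,x_2)=0$.

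In general, an inclusion of coefficient rings induces an inclusion of Leavitt algebras, by Theorem~\ref{thm:unique}. So we may replace $R$ by a finitely generated subring. Let $\mathfrak p=\operatorname{Ann}(r)$ be an associated prime of $R$. Applying the first case to the fraction field of $R/\mathfrak p$, we find $f\in R[t_1,t_2]$, nonzero modulo $\mathfrak p$, with $f(x_1,x_2)\in\mathfrak pL_{2,R}$. The polynomial $rf$ is nonzero and vanishes at $(x_1,x_2)$.
\end{proof}

For the converse we work in a right-angled Coxeter group $W$. Thus $W$ has a finite generating set $S$, with relations $s^2=1$ for $s\in S$ and $st=ts$ for certain pairs. Its Cayley graph joins $g$ to $gs$, and $|g|$ denotes word length. A subset of $W$ is \emph{convex} if it contains every geodesic between two of its points. For $h\in W$, the \emph{interval}
\[
I_h=\{g\in W:|g|+|g^{-1}h|=|h|\}
\]
is convex, being an intersection of half-spaces \cite[Proposition~3.1.3]{BB}. A \emph{level} of $I_h$ is the set of its elements of a given length.

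We use special cube complexes only through the following result.

\begin{theorem}[{\cite[Proposition~3.10 and Theorem~4.2]{HW}}]\label{thm:HW}
A virtually compact special group has a finitely presented torsion-free subgroup $H$ of finite index with the following property. There are a right-angled Coxeter group $W\supseteq H$ and a convex set $Y\subseteq W$ such that $1\in Y$, $HY=Y$, and $H\backslash Y$ is finite.
\end{theorem}

Here $H$ is the fundamental group of a compact $C$-special complex, and $Y$ is the vertex set of its universal cover, which is a convex subcomplex of the Davis complex of $W$.

\begin{lemma}[cf.\ \cite{Scott,Haglund}]\label{lem:action}
Let $C\subseteq W$ be convex. There is a right action of $W$ on $C$ such that, for $g\in C$ and $s\in S$,
\[
g\cdot s=\begin{cases}gs&\text{if }gs\in C,\\ g&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Each generator acts as an involution. Let $s\ne t$ be commuting generators. Both preserve the intersection of $C$ with each coset $g\langle s,t\rangle$. This coset is a $4$-cycle in the Cayley graph, so by convexity a nonempty intersection is a vertex, an edge, or the whole cycle. In the first two cases one of $s,t$ acts trivially on it. In the third case both act by multiplication. So the two actions commute.
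\end{proof}

The next lemma is a quantitative form of the known fact that compact special groups without $\Z^2$ are hyperbolic (see \cite{CH}).

\begin{lemma}\label{lem:thin}
Let $H$, $W$ and $Y$ be as in Theorem~\ref{thm:HW}, and suppose that $H$ does not contain $\Z^2$. Then the sizes of the levels of $I_h$, for $h\in H$, are uniformly bounded.
\end{lemma}

\begin{proof}
The action of $W$ on $Y$ given by Lemma~\ref{lem:action} commutes with left multiplication by $H$. So it induces an action on the finite set $H\backslash Y$. Put $c=|H\backslash Y|!$. We show that two points in the same level of $I_h$ are at distance less than $2c$. This suffices, since $S$ is finite.

Fix a reduced word $h=s_1\cdots s_\ell$. Let $\prec$ be the partial order on $[\ell]$ generated by declaring $i\prec j$ when $i<j$ and the letters $s_i,s_j$ are equal or do not commute. Any two reduced words for $h$ differ by swaps of adjacent commuting letters. Consequently (see \cite{Stembridge}) the elements of $I_h$ are the products $g_D=\prod_{i\in D}s_i$ over the order ideals $D$ of $\prec$, and every listing of $D$ compatible with $\prec$ gives a reduced word for $g_D$.

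Let $D,D'$ be order ideals of the same size. Let $u$ and $v$ be the words given by $D\setminus D'$ and $D'\setminus D$ in increasing order, and put $g=g_{D\cap D'}$. Then $g_D=gu$, $g_{D'}=gv$ and $|u|=|v|$. No element of $D\setminus D'$ is comparable with an element of $D'\setminus D$. Hence every letter of $u$ is distinct from, and commutes with, every letter of $v$. For all prefixes $u'$ of $u$ and $v'$ of $v$, the element $gu'v'$ comes from an order ideal. It therefore lies in $I_h$, which is contained in $Y$ by convexity.

Suppose that $|u|\ge c$. Two prefixes of $u$ induce the same permutation of $H\backslash Y$. So $u=u_1u_2u_3$ with $u_2$ nonempty and acting trivially on $H\backslash Y$. Factor $v=v_1v_2v_3$ in the same way, and put $k=gu_1v_1$. The paths from $k$ labelled $u_2$ and $v_2$ stay in $Y$. Hence $ku_2=k\cdot u_2$ and $kv_2=k\cdot v_2$, and both lie in $Hk$.

Thus $ku_2k^{-1}$ and $kv_2k^{-1}$ are commuting nontrivial elements of $H$, and they have infinite order because $H$ is torsion-free. The words $u_2$ and $v_2$ use disjoint sets of generators, so the cyclic groups they generate intersect trivially. This produces $\Z^2$ in $H$, a contradiction. Therefore $|u|=|v|<c$.
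\end{proof}

\begin{proposition}\label{prop:thin}
Let $H$ be a subgroup of a right-angled Coxeter group $W$. Suppose that every level of every $I_h$ with $h\in H$ has at most $m$ elements. Then $R[H]$ has a $*$-embedding into $\cU_R(T)$ for a disjoint union $T$ of finite paths.
\end{proposition}

\begin{proof}
For $h\in H$, list the elements of $I_h$ in order of nondecreasing length, and join consecutive elements to form a path $T_h$. Put $T=\bigsqcup_{h\in H}T_h$. By Lemma~\ref{lem:action}, $W$ acts on the vertices of each $T_h$. Let $\pi(g)$ be the permutation matrix whose $(\xi,\xi\cdot g)$-entries are $1$. A generator either fixes a vertex or moves it to an adjacent level, so its matrix has propagation less than $2m$. Thus $\pi$ defines a $*$-homomorphism $R[W]\to\cU_R(T)$.

Let $f=\sum r_gg$ be a nonzero element of $R[H]$, and let $h$ have maximal length in its support. Suppose that $g$ is in the support and that $1\cdot g=h$ in $I_h$. Reading a reduced word for $g$ takes $1$ to $h$ in $|g|\le|h|$ steps, each of which crosses an edge of the Cayley graph or stays put. So no step stays put, and $h=1\cdot g=g$. On the other hand, $1\cdot h=h$. Hence the $(1,h)$-entry of $\pi(f)$ on $T_h$ is $r_h\ne0$.
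\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
The implication (ii)$\Rightarrow$(i) follows from \eqref{eq:matrix}, since $a,b$ generate a free algebra. If $G$ contains $\Z^2$, then $R[G]$ contains $R[t_1,t_2]$, so (i)$\Rightarrow$(iii) follows from Lemma~\ref{lem:commute}.

Assume (iii), and take $H$ as in Theorem~\ref{thm:HW}. By Lemma~\ref{lem:thin} and Proposition~\ref{prop:thin}, $R[H]$ has a $*$-embedding into $\cU_R(T)$ for a disjoint union $T$ of finite paths. The algebra $R[H]$ is finitely presented because $H$ is. So Theorem~\ref{thm:free} gives all the required embeddings for $R[H]$.

Let $g_1,\dots,g_d$ represent the left cosets of $H$ in $G$. Send $g\in G$ to the matrix whose $(i,j)$-entry is $g_i^{-1}gg_j$ if this element lies in $H$, and $0$ otherwise. This defines a $*$-embedding of $R[G]$ into $M_d(R[H])$. Together with \eqref{eq:matrix}, it completes the proof.
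\end{proof}

A hyperbolic group that acts properly and cocompactly on a CAT(0) cube complex is virtually compact special \cite[Theorem~1.1]{Agol}, and it does not contain $\Z^2$.

\begin{corollary}\label{cor:hyperbolic}
Let $G$ be a hyperbolic group acting properly and cocompactly on a \textup{CAT(0)} cube complex. Then $R[G]$ embeds into $M_n(R\langle x,y\rangle)$ for some $n$, and into $L_{2,R}$.
\end{corollary}

We do not know whether the cube complex is needed.

\begin{question}
Let $K$ be a field. Does $K[G]$ embed into $L_{2,K}$ for every hyperbolic group $G$?
\end{question}

\section{Concrete cases}

We end with some algebras to which the theorems apply, and with two examples showing that the hypotheses of Theorem~\ref{thm:main} are needed.

\begin{example}[Surface groups]
Here no cube complexes are required. Let $W$ be the group generated by the reflections in the sides of a right-angled hyperbolic pentagon. Let $h\in W$, and let $u,v$ be the words attached to two points in the same level of $I_h$, as in the proof of Lemma~\ref{lem:thin}. The commutation graph of $W$ is a $5$-cycle and has no induced square. So the letters of one of $u,v$ commute pairwise, and $|u|=|v|\le2$.

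Proposition~\ref{prop:thin} therefore applies with $H=W$, and Theorem~\ref{thm:free} embeds $R[W]$ into some $M_n(R\langle x,y\rangle)$. The fundamental group of every closed orientable surface of genus at least two is a subgroup of $W$ \cite{Scott}. Thus a single matrix ring over $R\langle x,y\rangle$ contains the group algebras of all these groups.
\end{example}

\begin{example}[Three-manifold groups and small cancellation groups]
Corollary~\ref{cor:hyperbolic} applies to the fundamental group of every closed hyperbolic $3$-manifold \cite{BW}, and to every finitely presented $C'(1/6)$ group \cite{Wise}.
\end{example}

\begin{example}[Coxeter groups]
Let $W$ be any finitely generated Coxeter group. If $W$ does not contain $\Z^2$, then it is hyperbolic \cite{Moussong} and acts properly and cocompactly on a CAT(0) cube complex \cite{NR}. By Corollary~\ref{cor:hyperbolic} and Lemma~\ref{lem:commute}, $R[W]$ embeds into $L_{2,R}$ if and only if $W$ is hyperbolic.

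There are hyperbolic Coxeter groups of arbitrarily large virtual cohomological dimension \cite{JS}. So although $L_{2,K}$ is hereditary for a field $K$, it contains group algebras of torsion-free groups of arbitrarily large finite cohomological dimension.
\end{example}

\begin{example}[Finite presentation is needed]
Let $K$ be a countable field. For a set $\Sigma$ of positive integers put
\[
A_\Sigma=K\langle x,y\rangle/(yx^jy:j\in\Sigma).
\]
This algebra acts faithfully on the union of those paths $T_w$ of Example~\ref{ex:free} for which $w$ is nonzero in $A_\Sigma$. So it is arboreal. Distinct sets $\Sigma$ give distinct ideals of $K\langle x,y\rangle$, but there are only countably many homomorphisms $K\langle x,y\rangle\to L_{2,K}$. Hence all but countably many of the $A_\Sigma$ fail to embed into $L_{2,K}$.
\end{example}

\begin{example}[The condition on entries is needed]
The finitely presented algebra $\Q[t_1,t_2]$ acts faithfully by diagonal matrices indexed by $\Q^2$. These have propagation zero. By Lemma~\ref{lem:commute} this algebra does not embed into $L_{2,\Q}$.
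\end{example}

\end{document}
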